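\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Second-Moment Proof of the Generalization Bounds for Private Algorithms on Discrete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodr\'iguez-G\'alvez, Bassi, and Skoglund bounded the expected generalization error of differentially private (DP) and Gaussian differentially private (GDP) algorithms on a finite alphabet by covering the set of typical datasets. We show that their two main theorems follow from the Cauchy--Schwarz inequality and the variance of a binomial random variable. For $N$ samples, $k$ symbols, and a loss of variance at most $\sigma^2$, this argument gives the stronger bound $\sigma\sqrt{(k-1)/N}$ for every algorithm. A second use of the same inequality recovers the finite-sample form of their result for arbitrarily small privacy parameters. As an independent complement, we give a short proof of a sharper version of the mutual information estimate behind their theorem.
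\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} loss that a learned hypothesis incurs on its training data may differ from the loss that it incurs on fresh data. The difference is called the \emph{generalization error}. Since privacy limits the influence of each record on the output, it is natural to ask how small this error must be for a private algorithm.

Rodr\'iguez-G\'alvez, Bassi, and Skoglund~\cite{rbs} studied this question for a dataset $S$ of $N$ i.i.d.\ samples from an alphabet of size $k$, a $\sigma$-sub-Gaussian loss, and a permutation-invariant algorithm with output $W$. Their Theorem~1 is the general bound
\begin{equation}
 \big|\bE[\gen(W,S)]\big|\le\sqrt{2\sigma^2(k-1)\frac{\log(N+1)}{N}}.
 \label{eq:old1}
\end{equation}
Their main result, Theorem~2, concerns algorithms that are $\gamma$-DP with $\gamma\le2$, or $\gamma$-GDP with $\gamma\le2/\sqrt{k}$. It states that
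\begin{equation}
 \big|\bE[\gen(W,S)]\big|\preceq\sqrt{2\sigma^2k\,\frac{\log(\gamma\sqrt{N\log N})}{N}},
 \label{eq:old2}
\end{equation}
where $\preceq$ denotes inequality up to a constant factor for all sufficiently large $N$. In this paper, we derive both statements from one variance computation.

\subsection{Related work}

The proof in~\cite{rbs} starts from the inequality $|\bE[\gen(W,S)]|\le\sqrt{2\sigma^2I(S;W)/N}$ of Xu and Raginsky~\cite{xr}, who built on Russo and Zou~\cite{rz}. It then estimates the mutual information through a lemma on the relative entropy to a mixture, a covering of the typical set by hypercubes, group privacy, and a separate bound for atypical datasets. Liu, Shiu, Wang, and G\"und\"uz~\cite{liu} recently sharpened the estimates for DP algorithms. Their proof refines the mixture lemma and keeps the covering.

The work closest to ours in method is that of Xu~\cite{xu}, who compares the empirical and true distributions directly. For losses in $[0,1]$, he uses total variation to bound the expected excess risk of empirical risk minimization by $\sqrt{k/N}$~\cite[Theorem~13]{xu}. He also compares risks through the variance and the $\chi^2$ divergence~\cite[Section~2.3]{xu}. The rate $\sqrt{k/N}$ is therefore familiar for bounded losses. A sub-Gaussian loss can have a range much larger than $\sigma$, which is why we work with $\chi^2$ rather than total variation. Generalization bounds in terms of $\chi^2$ and other $f$-divergences between the joint law of data and hypothesis and the product of its marginals appear in~\cite{eg,mgy}.

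Our two ingredients are classical: the form of the Cauchy--Schwarz inequality used by Hammersley~\cite{ham} and Chapman and Robbins~\cite{cr}, and the mean of Pearson's statistic~\cite{pearson}. What we add is the observation that they suffice for~\eqref{eq:old1} and~\eqref{eq:old2}.

\subsection{Contribution and organization of the paper}

Our first theorem contains both theorems of~\cite{rbs}. It weakens sub-Gaussianity to a variance bound, and it needs neither privacy nor permutation invariance.

\begin{theorem}
\label{th:general}
Let $S$ consist of $N$ i.i.d.\ samples from a distribution $P_Z$ on $k$ symbols, and suppose that $\Var_{P_Z}[\ell(w,Z)]\le\sigma^2$ for every hypothesis $w$. Then every algorithm satisfies
\begin{equation}
 \bE\big[|\gen(W,S)|\big]\le\sigma\sqrt{\frac{k-1}{N}}.
 \label{eq:new1}
\end{equation}
In particular, \eqref{eq:old1} holds for all $N\ge1$, and~\eqref{eq:old2} holds with $\le$ in place of $\preceq$ as soon as $\gamma^2N\log N\ge e$.
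\end{theorem}

With $T_S$ denoting the empirical distribution, the proof is the chain
\begin{equation*}
 \bE\big[\gen(W,S)^2\big]
 \le\sigma^2\sum_a\frac{\bE\big[(T_S(a)-P_Z(a))^2\big]}{P_Z(a)}
 =\sigma^2\sum_a\frac{1-P_Z(a)}{N}
 =\sigma^2\,\frac{k-1}{N}.
\end{equation*}

In~\cite{rbs}, the bound~\eqref{eq:old2} summarizes explicit estimates that hold for every $N$ and vanish as $\gamma\to0$. Our second theorem shows that this finite-sample content is retained as well.

\begin{theorem}
\label{th:private}
In the setting of Theorem~\ref{th:general}, suppose that the algorithm is $\gamma$-DP or $\gamma$-GDP. Then, for all $\gamma>0$ and $N\ge1$,
\begin{equation}
 \big|\bE[\gen(W,S)]\big|
 \le\sigma\sqrt{k\min\Big\{\gamma^2,\frac1N\Big\}}
 \le\sqrt{\sigma^2k\,\frac{\log(1+2\gamma^2N)}{N}}.
 \label{eq:new2}
\end{equation}
\end{theorem}

Sections~\ref{sec:notation}--\ref{sec:prelim} fix the notation, the setting, and the background. Section~\ref{sec:main} derives the theorems, adds a mutual information bound, and gives an example on sharpness. Section~\ref{sec:discussion} compares the results with the explicit bounds of~\cite{rbs}. The supporting proofs are in the Appendix, of which Theorem~\ref{th:general} needs only parts~A and~B.

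\section{Notation}
\label{sec:notation}

Logarithms are natural and $x_+=\max\{x,0\}$. We write $\KL{P}{Q}$ for relative entropy and $I(X;Y)$ for mutual information. For $P\ll Q$, we write $\chi^2(P\,\|\,Q)=\bE_Q[(dP/dQ-1)^2]$. All functions and kernels are taken to be measurable.

\section{Problem Formulation}
\label{sec:problem}

Let $\cZ$ be an alphabet of size $k<\infty$, and let $S=(Z_1,\dots,Z_N)$ have i.i.d.\ entries with law $P_Z$. We abbreviate $p_a=P_Z(a)$. An \emph{algorithm} is a Markov kernel $P_{W|S}$ from $\cZ^N$ to an arbitrary hypothesis space $\cW$. Given a loss $\ell:\cW\times\cZ\to\bR$, define
\begin{equation}
 g(w,a)=\bE_{P_Z}[\ell(w,Z)]-\ell(w,a),
 \qquad
 \gen(w,S)=\frac1N\sum_{n=1}^Ng(w,Z_n).
 \label{eq:gen}
\end{equation}

\begin{assumption}
\label{ass:var}
For every $w\in\cW$, we have $\sum_ap_a\,g(w,a)^2\le\sigma^2$.
\end{assumption}

The hypothesis in~\cite{rbs} is that $\bE_{P_Z}[e^{\lambda g(w,Z)}]\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\bR$ and all $w$. Expanding both sides to second order at $\lambda=0$ shows that it implies Assumption~\ref{ass:var}.

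Our upper bounds are non-decreasing in $k$, so we may discard the symbols with $p_a=0$. If only one symbol remains, the generalization error and $I(S;W)$ vanish. We therefore assume that $k\ge2$ and that all $p_a$ are positive. Then $|g(w,a)|\le\sigma/\sqrt{p_a}$, so all expectations involving $g$ exist.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Types}

The \emph{type} $T_S$ assigns to each $a\in\cZ$ the fraction of entries of $S$ that equal $a$. The count $NT_S(a)$ is binomial with parameters $N$ and $p_a$. Hence
\begin{equation}
 \bE\big[(T_S(a)-p_a)^2\big]=\frac{p_a(1-p_a)}{N}.
 \label{eq:binomial}
\end{equation}

\subsection{Privacy mechanisms}

This subsection is not needed for Theorem~\ref{th:general}. Two datasets are \emph{neighbors} if they differ in at most one entry. Let $(P,Q)$ range over the ordered pairs of output distributions of an algorithm on neighbors. The algorithm is $\gamma$-DP if $P(B)\le e^\gamma Q(B)$ for every event $B$~\cite{dr}. It is $\gamma$-GDP if, at each level, no test of $Q$ against $P$ is more powerful than the best test of $\mathcal N(0,1)$ against $\mathcal N(\gamma,1)$~\cite{drs}. In particular, for a standard Gaussian $G$ and $c\in[-\infty,\infty]$, a $\gamma$-GDP algorithm satisfies
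\begin{equation}
 Q(B)=\bP\{G>c\}\quad\Longrightarrow\quad P(B)\le\bP\{G+\gamma>c\}.
 \label{eq:gdp}
\end{equation}
For permutation-invariant algorithms, these are the notions used in~\cite{rbs}. Both have the following known consequence (cf.~\cite{bs,drs}), which we prove for completeness.

\begin{claim}
\label{cl:chi}
If the algorithm is $\gamma$-DP or $\gamma$-GDP, its output distributions on neighbors satisfy $P\ll Q$ and $\chi^2(P\,\|\,Q)\le e^{\gamma^2}-1$.
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:claim}.
\end{IEEEproof}

\section{Main Results}
\label{sec:main}

We begin with the Cauchy--Schwarz step. We apply it first to the type of the dataset, and then to the likelihood ratios of a private algorithm.

\subsection{Auxiliary lemma}

\begin{lemma}
\label{lem:cs}
For every $w\in\cW$ and all real numbers $(r_a)_{a\in\cZ}$,
\begin{equation*}
 \Big(\sum_ap_a\,r_a\,g(w,a)\Big)^2\le\sigma^2\sum_ap_a(r_a-1)^2.
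\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lemma}.
\end{IEEEproof}

The right-hand side does not involve $w$. The lemma can therefore be applied to a hypothesis that depends on the data in any way.

\subsection{An upper bound for every algorithm}

\begin{proposition}
\label{prop:general}
Every algorithm satisfies $\bE[\gen(W,S)^2]\le\sigma^2(k-1)/N$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

Jensen's inequality now gives~\eqref{eq:new1}. This implies~\eqref{eq:old1}, because $2\log(N+1)\ge2\log2>1$. If $\gamma^2N\log N\ge e$, then $2\log(\gamma\sqrt{N\log N})\ge1$, so the right-hand side of~\eqref{eq:old2} is at least $\sigma\sqrt{k/N}$. This proves Theorem~\ref{th:general}, and with it both theorems of~\cite{rbs}.

\begin{remark}
We obtain~\eqref{eq:old2} with constant $1$, beyond a threshold on $N$ that depends only on $\gamma$. Some dependence on $\gamma$ is unavoidable. At $\gamma=(N\log N)^{-1/2}$, the right-hand side of~\eqref{eq:old2} is zero, whereas the left-hand side can be positive by Proposition~\ref{prop:example} below.
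\end{remark}

\subsection{Upper bounds for private algorithms}

\begin{proposition}
\label{prop:private}
Every $\gamma$-DP or $\gamma$-GDP algorithm satisfies $|\bE[\gen(W,S)]|\le\sigma\sqrt{e^{\gamma^2}-1}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:private}.
\end{IEEEproof}

This is a finite-variance counterpart of the known bound $\sigma\gamma$ for sub-Gaussian losses, which follows from~\cite{bs,xr} and is recorded in~\cite[Table~I]{rbs}. The proof treats one sample at a time, as in~\cite{be,bzv}.

To deduce Theorem~\ref{th:private}, use~\eqref{eq:new1} when $\gamma^2\ge1/N$. Otherwise $\gamma^2<1$, so $e^{\gamma^2}-1\le2\gamma^2\le k\gamma^2$, and Proposition~\ref{prop:private} applies. This gives the first inequality in~\eqref{eq:new2}. The second is $\min\{u,1\}\le\log(1+2u)$ with $u=\gamma^2N$. It holds because $\log(1+2u)$ is concave and increasing, vanishes at $0$, and exceeds $1$ at $u=1$.

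Neither theorem requires an estimate of $I(S;W)$. Such an estimate has uses of its own, however, and it too can be obtained without a covering.

\begin{proposition}
\label{prop:mi}
Every permutation-invariant $\gamma$-DP or $\gamma$-GDP algorithm satisfies, for all $\gamma>0$ and $N\ge1$,
\begin{equation}
 I(S;W)\le\frac{k-1}{2}\log\Big(1+\frac e2\gamma^2N\Big).
 \label{eq:mi}
\end{equation}
\end{proposition}
\begin{IEEEproof}
As in~\cite{rbs}, we describe the type coarsely and let group privacy control the remainder. In place of a grid, we use the Gaussian test channel of rate--distortion theory~\cite[Chapter~10]{ct}. Replacing partitions by noisy descriptions is also the idea of stochastic chaining~\cite{ztl}. The details are in Appendix~\ref{app:mi}.
\end{IEEEproof}

\subsubsection{An example on sharpness}

Let $P_Z$ be uniform, $\cW=\{-1,1\}^{\cZ}$, and $\ell(w,a)=\sigma(1-w_a)$. This loss lies in $[0,2\sigma]$, so it is $\sigma$-sub-Gaussian by Hoeffding's lemma. With $X_a=N(T_S(a)-1/k)$, consider the exponential mechanism~\cite{mt}
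\begin{equation}
 P_{W|S}(w)\propto\exp\Big(\frac\gamma4\sum_aw_aX_a\Big).
 \label{eq:mechanism}
\end{equation}

\begin{proposition}
\label{prop:example}
The algorithm~\eqref{eq:mechanism} is permutation invariant and $\gamma$-DP. For $N\ge k\ge2$, it satisfies
\begin{equation*}
 \bE[\gen(W,S)]\ge\frac{\sigma}{12}\min\big\{\gamma,\sqrt{k/N}\big\}.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:example}.
\end{IEEEproof}

For $N\ge k$, Propositions~\ref{prop:general} and~\ref{prop:private} give the upper bound $\sqrt2\,\sigma\min\{\gamma,\sqrt{k/N}\}$. In this range, they therefore determine the worst-case expected generalization error of $\gamma$-DP algorithms up to an absolute constant.

\section{Discussion and Final Remarks}
\label{sec:discussion}

\subsection{Comparison with the earlier explicit bounds}

In~\cite{rbs}, the statement~\eqref{eq:old2} is deduced from Proposition~4 of that paper. In the two ranges of $\gamma$, it bounds $I(S;W)$ by
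\begin{align*}
 B_{\mathrm{DP}}&=k\log\big(1+e\gamma\sqrt{N\log N}\big)+\frac{2k\gamma}{N},\\
 B_{\mathrm{GDP}}&=\frac k2\log\big(1+ek\gamma^2N\log N\big)+k\gamma^2,
\end{align*}
respectively. Both quantities are at least
\begin{equation*}
 B_*=\frac k2\log(1+2\gamma^2N).
\end{equation*}
For $N\ge2$, this follows from $(1+y)^2\ge1+y^2$ for $y\ge0$, together with $e^2\log2>2$ and $ek\log2>2$. For $N=1$, it follows from $B_*\le k\gamma^2$ and $B_*\le k\log(1+\sqrt2\gamma)\le2k\gamma$.

The last member of~\eqref{eq:new2} equals $\sqrt{2\sigma^2B_*/N}$. Thus Theorem~\ref{th:private} implies the finite-sample generalization bounds behind~\eqref{eq:old2}, constants included, for every $N$. The right-hand side of~\eqref{eq:mi} is at most $B_*$, so Proposition~\ref{prop:mi} implies the two information estimates as well.

\subsection{Scope and future work}

The covering method also bounds the relative entropy for each individual dataset~\cite[Propositions~1--3]{rbs} and the maximal leakage~\cite{liu}. These separate results lead to guarantees with logarithmic dependence on the failure probability, and we do not reprove them. Proposition~\ref{prop:general} by itself gives only a Chebyshev-type tail. It would be interesting to know whether the noise argument of Appendix~\ref{app:mi} can be adapted to those quantities.

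\appendix

\subsection{Proof of Lemma~\ref{lem:cs}}
\label{app:lemma}

Since $\sum_ap_ag(w,a)=0$, replacing $r_a$ by $r_a-1$ leaves the sum on the left unchanged. By the Cauchy--Schwarz inequality,
\begin{equation*}
 \Big(\sum_ap_a(r_a-1)g(w,a)\Big)^2\le\Big(\sum_ap_a\,g(w,a)^2\Big)\Big(\sum_ap_a(r_a-1)^2\Big),
\end{equation*}
and the first factor is at most $\sigma^2$. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:general}}
\label{app:general}

By~\eqref{eq:gen}, $\gen(W,S)=\sum_aT_S(a)g(W,a)$. Apply Lemma~\ref{lem:cs} to each realization of $(W,S)$ with $r_a=T_S(a)/p_a$. Taking expectations and using~\eqref{eq:binomial}, we get
\begin{equation*}
 \bE\big[\gen(W,S)^2\big]\le\sigma^2\sum_a\frac{\bE[(T_S(a)-p_a)^2]}{p_a}
 =\sigma^2\sum_a\frac{1-p_a}{N}=\sigma^2\,\frac{k-1}{N},
\end{equation*}
as claimed. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:private}}
\label{app:private}

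Fix $n$ and condition on all samples other than $Z_n$. Let $Q_a$ be the law of $W$ when $Z_n=a$. Fix any $b\in\cZ$ and put $r_a=dQ_a/dQ_b$, which exists by Claim~\ref{cl:chi}. Since $Z_n$ still has law $P_Z$, the conditional expectation of $g(W,Z_n)$ is
\begin{equation*}
 M=\int\sum_ap_a\,r_a(w)\,g(w,a)\,dQ_b(w).
\end{equation*}
Jensen's inequality, Lemma~\ref{lem:cs}, and Claim~\ref{cl:chi} give
\begin{equation*}
 M^2\le\sigma^2\sum_ap_a\,\chi^2(Q_a\,\|\,Q_b)\le\sigma^2\big(e^{\gamma^2}-1\big).
\end{equation*}
Averaging $M$ over the other samples and over $n$ yields $\bE[\gen(W,S)]$, which proves the bound. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:mi}}
\label{app:mi}

We use two published facts.
\begin{enumerate}
\item If $P$ and $Q$ are the output laws of a $\gamma$-DP or $\gamma$-GDP algorithm on datasets that differ in $d$ entries, then $\KL{P}{Q}\le\gamma^2d^2/2$. See~\cite[Theorem~2.2]{dr} and~\cite[Proposition~1.4]{bs} for DP, and~\cite[Theorems~2.10 and~2.14]{drs} for GDP.
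\item If $X\in\bR^m$ satisfies $\bE\|X\|_2^2\le mv$ and $\xi\sim\mathcal N(0,\tau^2I_m)$ is independent of $X$, then $I(X;X+\xi)\le\frac m2\log(1+v/\tau^2)$~\cite[Chapter~9]{ct}.
\end{enumerate}

Put $m=k-1$, $v=N/k$, and $\rho=\gamma^2N/2$. The vector $X=N(T_S-P_Z)$ lies in the $m$-dimensional subspace of $\bR^k$ where the coordinates sum to zero. By~\eqref{eq:binomial}, $\bE\|X\|_2^2=N(1-\sum_ap_a^2)\le mv$. Let $Y=X+\xi$, where $\xi$ is a centered Gaussian vector in that subspace, independent of $(S,W)$, with variance $v/\rho$ in every direction.

By permutation invariance, $P_{W|S}$ depends only on $X$; call it $Q_X$. The chain rule and the second fact give
\begin{equation}
 I(S;W)=I(X;W)\le I(X;Y)+I(X;W|Y)\le\frac m2\log(1+\rho)+I(X;W|Y).
 \label{eq:split}
\end{equation}

Let $X'$ be a conditionally independent copy of $X$ given $Y$. Then $P_{W|X,Y}=Q_X$ and $P_{W|Y}=\bE[Q_{X'}|Y]$. Datasets corresponding to $X$ and $X'$ can be ordered so that they differ in $\|X-X'\|_1/2$ entries. By convexity of relative entropy and the first fact,
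\begin{align*}
 I(X;W|Y)&\le\bE\big[\KL{Q_X}{Q_{X'}}\big]\le\frac{\gamma^2}{8}\,\bE\|X-X'\|_1^2\\
 &\le\frac{\gamma^2k}{8}\,\bE\|X-X'\|_2^2=\frac{\gamma^2k}{4}\,\bE\big\|X-\bE[X|Y]\big\|_2^2.
\end{align*}
The conditional mean does at least as well as the estimator $\rho Y/(1+\rho)$, whose mean squared error is
\begin{equation*}
 \frac{\bE\|X\|_2^2+\rho^2\,\bE\|\xi\|_2^2}{(1+\rho)^2}\le\frac{mv}{1+\rho}.
\end{equation*}
Since $\gamma^2kv/4=\rho/2$, substitution in~\eqref{eq:split} yields
\begin{equation*}
 I(S;W)\le\frac m2\Big(\log(1+\rho)+\frac{\rho}{1+\rho}\Big)\le\frac m2\log(1+e\rho).
\end{equation*}
The last step uses $e^t\le1+(e-1)t$ at $t=\rho/(1+\rho)\in[0,1]$. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:example}}
\label{app:example}

The algorithm depends only on the type. Changing one sample changes each exponent in~\eqref{eq:mechanism} by at most $\gamma/2$. The weights and their sum therefore change by factors in $[e^{-\gamma/2},e^{\gamma/2}]$, which proves $\gamma$-DP.

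Put $\lambda=\gamma/4$, and let $U$ have the common law of the $X_a$. We have $\gen(W,S)=\frac\sigma N\sum_aW_aX_a$ and $\bE[W_a|S]=\tanh(\lambda X_a)$. Hence
\begin{equation*}
 \bE[\gen(W,S)]=\frac{\sigma k}{N}\,\bE[U\tanh(\lambda U)].
\end{equation*}
The centered binomial $U$ has variance $\nu=N(k-1)/k^2$ and fourth moment at most $\nu+3\nu^2$. By Cauchy--Schwarz and $N\ge k$, we get $\bE|U|^3\le\nu\sqrt{1+3\nu}\le2\nu\sqrt{N/k}$. For $y\ge0$ we have $\tanh y\ge y/(1+y)$, which is a rearrangement of $e^{2y}\ge1+2y$. Using Cauchy--Schwarz once more,
\begin{equation*}
 \bE[U\tanh(\lambda U)]\ge\lambda\,\bE\Big[\frac{U^2}{1+\lambda|U|}\Big]
 \ge\frac{\lambda\nu^2}{\nu+\lambda\,\bE|U|^3}\ge\frac{\nu}{4/\gamma+2\sqrt{N/k}}.
\end{equation*}
The result follows because $k\nu/N\ge1/2$. \hfill\IEEEQED

\subsection{Proof of Claim~\ref{cl:chi}}
\label{app:claim}

Under either definition, $Q(B)=0$ forces $P(B)=0$. Thus $r=dP/dQ$ exists, $\bE_Q[r]=1$, and $\chi^2(P\,\|\,Q)=\bE_Q[r^2]-1$.

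Under $\gamma$-DP, $(e^\gamma-r)(r-e^{-\gamma})\ge0$ almost surely. Taking expectations gives $\bE_Q[r^2]-1\le2(\cosh\gamma-1)$. This is at most $e^{\gamma^2}-1$, by termwise comparison of the power series.

Under $\gamma$-GDP, let $R=e^{\gamma G-\gamma^2/2}$, so that $\bP\{G+\gamma>c\}=\bE[R\,\mathbf 1\{G>c\}]$. For $t\ge0$, take $B=\{r>t\}$ and choose $c$ with $Q(B)=\bP\{G>c\}$. By~\eqref{eq:gdp},
\begin{equation*}
 \bE_Q[(r-t)_+]=P(B)-tQ(B)\le\bE\big[(R-t)\mathbf 1\{G>c\}\big]\le\bE[(R-t)_+].
\end{equation*}
Since $2\int_0^\infty(y-t)_+\,dt=y^2$ for $y\ge0$, integrating over $t$ gives $\bE_Q[r^2]\le\bE[R^2]=e^{\gamma^2}$. \hfill\IEEEQED

\end{document}
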